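\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ex}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lead}{\operatorname{lt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Determinant Formula for the Quantum Knizhnik-Zamolodchikov
Equation with $|q|=1$:\\[2mm] Verma Modules of Arbitrary Rank}
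\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the $U_q(\widehat{gl}_N)$ quantum Knizhnik-Zamolodchikov equation at
$|q|=1$ in a tensor product of Verma modules, for every $N$. Symmetric powers
of the vector representation and certain parabolic Verma modules are also
allowed as factors. We evaluate the determinant of the solutions, including
its constant factor, as a product of double sine functions.
\end{abstract}

\section{Introduction}

In this paper we evaluate the determinant of the hypergeometric solutions of
the quantum Knizhnik-Zamolodchikov ($q$KZ) equation at $|q|=1$ for Verma modules
over $U_q(gl_N)$. The rank, the number of modules and the weight subspace are
arbitrary. As a consequence, these solutions form a basis for generic
parameters.

For $sl_2$, determinant formulas were obtained by Tarasov and Varchenko in the
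rational case \cite{TV2}, and in the trigonometric case with a multiplicative
step inside the unit circle \cite{TV3}. Miwa and Takeyama
\cite[Theorem 6.1]{MT} found the formula for $sl_2$ Verma modules when $q$ and
the step lie on the unit circle. Their solution is symmetric in two periods
$\rho$ and $\la$, and satisfies two $q$KZ equations at once.

Miwa, Takeyama and Tarasov \cite{MTT} treated $sl_N$ at $|q|=1$ when all the
factors are vector representations. To our knowledge, \cite{MT} and \cite{MTT}
are the cases in which the determinant at $|q|=1$ has been computed. Both are
contained in the setting of Theorem \ref{main} below. For general highest
weights, formal Jackson integral solutions are given in \cite{TV1}, and a higher
rank extension of the constructions of \cite{TV2,TV3} is announced in
\cite{MTT}. For steps inside the unit circle there are also the integral
solutions attached to quiver varieties \cite{AO}. For the differential KZ
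equation with finite-dimensional $sl_N$ modules, the determinant is found in
\cite{TV4,MV} up to a periodic function of the dynamical parameter.

The method of \cite{MT,MTT} is to separate the spectral parameters, which
reduces the problem to a single module. In both papers the weight spaces of
that module are one-dimensional, and a scalar integral remains. For a Verma
module with $N\ge3$ the weight multiplicities are unbounded, and the same
reduction leaves another determinant.

We work instead with the parameters $\mu=(\mu_1,\dots,\mu_{N-1})$ coupled to the
Cartan subalgebra. To each alcove of the affine Weyl group we attach a matrix of
integrals. As $\mu\to-i\infty$ this matrix becomes diagonal, and each diagonal
entry is given by one iterated residue. When the alcove crosses a wall, the
determinant is multiplied by an explicit product of sines. A sequence of
crossings gives difference equations in $\mu$ with steps $\rho$ and $\la$.
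Together with the asymptotics, they fix the determinant. For Verma modules the
answer is a product over the positive roots (Theorem \ref{verma}).

Several ingredients come from earlier work. The weight functions for the
fundamental alcove are those of \cite{TV1,TV5}. Choosing the contour separately
for each term follows \cite{MTT}. The use of two steps in $\mu$ and a limit
follows the evaluation of the scalar integral in \cite{MT}. The vanishing
conditions in Section 3 are wheel conditions in the sense of \cite{FO}. Bounding
a dimension by successive restrictions is a method of \cite{FHHSY,Ne}, and
interpolation on strings is used in \cite{TV3}. The factorization of a shift of
$\mu$ into wall crossings is familiar from the dynamical difference equations
\cite{TV4,EV,OS}; see also \cite{Zh}. We do not assume that our integrals satisfy
those equations, and prove the relation we need directly.

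Section 2 fixes the modules and the equation. The solutions are constructed in
Section 3. Their asymptotics is found in Section 4, and the difference equations
in Section 5. Section 6 gives the determinant. The Appendix lists the properties
of the double sine function that we use.

\section{The $q$KZ equation}

Let $\al_{ab}=\epsilon_a-\epsilon_b$ $(1\le a<b\le N)$ be the positive roots of
$gl_N$, with $(\epsilon_a,\epsilon_b)=\delta_{ab}$, and let $\al_a=\al_{a,a+1}$.
For $\nu=\sum\nu_a\al_a$ and $\mu\in\C^{N-1}$ we write $|\nu|=\sum\nu_a$ and
$\mu(\nu)=\sum\mu_a\nu_a$.

Assume that $q$ is not a root of unity. For $m=1,\dots,n$, let $V_m$ be a
$U_q(gl_N)$ module with highest weight $\La_m=(\La_m^1,\dots,\La_m^N)$ and
highest weight vector $\bv_m$, of one of the following two kinds.
\begin{itemize}
\item[(i)] For some $1\le r_m\le N-1$ we have
$\La_m^{r_m+1}=\dots=\La_m^N$, and $V_m$ is the quotient of the Verma module by
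the relations $e_{a+1,a}\bv_m=0$ $(a>r_m)$. For $r_m=N-1$ this is the Verma
module itself, with no condition on $\La_m$.
\item[(ii)] $\La_m=(K_m,0,\dots,0)$ with $K_m\in\Z_{>0}$, and $V_m$ is the
$K_m$-th $q$-symmetric power of the vector representation. We set $r_m=1$.
\end{itemize}
Set $\La=\sum_m\La_m$, and let $W_\nu$ be the subspace of weight $\La-\nu$ in
$V_1\otimes\dots\otimes V_n$. Let $\cZ_\nu$ be the set of arrays of non-negative
integers $L=(l_{m,ab})$, where $a\le r_m$ and $a<b\le N$, such that
\[
\sum_{m,a,b}l_{m,ab}\,\al_{ab}=\nu,\qquad\text{and}\qquad
\sum_b l_{m,1b}\le K_m\ \text{ in case (ii)}.
\]
The tensor products of the Poincar\'e-Birkhoff-Witt (PBW) vectors
\begin{equation}\label{pbw}
e_{21}^{l_{m,12}}\cdots e_{N1}^{l_{m,1N}}\,e_{32}^{l_{m,23}}\cdots
e_{N2}^{l_{m,2N}}\cdots\bv_m
\end{equation}
with $L\in\cZ_\nu$ form a basis of $W_\nu$. The other PBW vectors of the Verma
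module vanish in $V_m$. We set
\[
P(\nu)=\#\cZ_\nu=\dim W_\nu ,
\]
which is zero if some $\nu_a$ is negative.

For the quantum affine algebra and its evaluation modules $V_m(z_m)$ we use the
conventions of \cite[Section 6]{TV5}. The coproduct of the $L$-operator is
$\Delta\mathcal L_{ab}=\sum_c\mathcal L_{cb}\otimes\mathcal L_{ac}$, and
$\mathcal L_{aa}(T)$ acts on $\bv_m$ by $q^{\La^a_m}-q^{-\La^a_m}z_m/T$. For
generic parameters there is a unique operator $R_{mm'}$ on
$V_m(z_m)\otimes V_{m'}(z_{m'})$ which fixes $\bv_m\otimes\bv_{m'}$ and
intertwines the coproduct with the opposite one. Its entries are rational in
$q$, the $q^{\La^a}$ and $z_m/z_{m'}$.

Let $\rho,\la>0$ and $Q=\rho+\la$. We set
\begin{equation}\label{param}
q=e^{\pi ih/\rho},\qquad z_m=e^{-2\pi iu_m/\rho},\qquad
x^a_m=u_m+(\La^a_m-a+1)h\quad(1\le a\le r_m+1).
\end{equation}
The case $|q|=1$ corresponds to real $h$. Let $Z_m$ act as
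$e^{-2\pi i\mu(\beta)/\rho}$ on the vectors of weight $\La_m-\beta$ in the
$m$-th factor. With $u_{mm'}=u_m-u_{m'}$, the $q$KZ equation for a
$W_\nu$-valued function is
\begin{align}
\psi(\dots,u_m-\la,\dots)={}&R_{m,m-1}(u_{m,m-1}-\la)\cdots R_{m1}(u_{m1}-\la)
\notag\\
&\times Z_m\,R_{mn}(u_{mn})\cdots R_{m,m+1}(u_{m,m+1})\,\psi(u_1,\dots,u_n).
\label{qkz}
\end{align}
Interchanging $\rho$ and $\la$ gives a second equation. We distinguish the
objects belonging to the two equations by the superscripts $(\rho)$ and $(\la)$.

We regard $(h,x,\mu)$ as the parameters. The only relations among them are
$x^2_m=x^1_m-(K_m+1)h$ for the factors of kind (ii).

\section{The hypergeometric solutions}

Let $S(v)=S_2(v|\rho,\la)$ be the double sine function, and set
\[
[v]=[v]_\rho=2i\sin\frac{\pi v}{\rho},\qquad
\ex(v)=\exp\frac{2\pi iv}{\rho\la}.
\]
We use variables $t^a_j$ $(1\le a<N,\ 1\le j\le\nu_a)$, and call $a$ the
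\emph{color}. We call the $x^a_m$ \emph{points}. The variables and the points are
joined by the following arrows. Each arrow $e$ carries a linear form $v_e$ and a
sign $\ve_e$.
\[
\begin{array}{c|l|l|c}
&\text{arrow }e&v_e&\ve_e\\ \hline
1&t^a_j\to t^a_k\quad(j\ne k)&t^a_k-t^a_j+h&+\\
2&t^a_j\to t^{a+1}_k&t^{a+1}_k-t^a_j&+\\
3&t^{a+1}_k\to t^a_j&t^a_j-t^{a+1}_k-h&-\\
4&x^a_m\to t^a_j\quad(a\le r_m)&t^a_j-x^a_m&+\\
5&t^a_j\to x^{a+1}_m\quad(a\le r_m)&x^{a+1}_m-t^a_j+h&-
\end{array}
\]
The arrows come in \emph{pairs} $p=\{e,\bar e\}$. An arrow 1 is paired with its
reverse, an arrow 2 with the reverse arrow 3, and an arrow 4 with the arrow 5
having the same $t^a_j$ and $m$. The sum $c_p=v_e+v_{\bar e}$ equals $2h$, $-h$
and $-h(\La_m,\al_a)$, respectively. The phase function is
\[
\Phi(t)=\ex(\mu\cdot t)\prod_e\frac1{S(v_e)},\qquad
\mu\cdot t=\sum_{a,j}\mu_at^a_j .
\]

A \emph{chain} of type $\al_{ab}$ is a sequence of variables
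$(t^a,\dots,t^{b-1})$ of the indicated colors. To $L\in\cZ_\nu$ we attach a
\emph{word}. Write the points in the order
\begin{equation}\label{order}
x^1_1,\dots,x_1^{r_1+1},\ x^1_2,\dots,x_2^{r_2+1},\ \dots,\ x_n^{r_n+1}.
\end{equation}
After $x^a_m$, $a\le r_m$, insert $l_{m,ab}$ chains of type $\al_{ab}$ for each
$b$, the longer chains first. Number the variables of each color from left to
right. A point together with the chains following it is a \emph{block}. An arrow
is \emph{inverted} if it goes from a chain or point to an earlier chain or point.
An arrow inside a chain is never inverted.

A chain of type $\al_{ab}$ in the block of $x^a_m$ has the \emph{links}
\[
\tau=t^c-t^{c-1}\quad(a\le c<b),\qquad\text{where $t^{a-1}$ means $x^a_m$}.
\]
To such a link we assign the root $\beta_\tau=\al_{cb}$. Each link is the form of
an arrow, and the pair of that arrow contains no inverted arrow. Every other
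pair contains exactly one.

An \emph{alcove} is a component of the set of $s\in\R^{N-1}$ such that
$s(\beta)\notin\Z$ for all roots $\beta$. The fundamental alcove $A_0$ is given
by $0<s(\al_{ab})<1$. For an alcove $A$, put
$\kappa_A(\beta)=\lfloor s(\beta)\rfloor+\frac12$ with $s\in A$. We define
\begin{equation}\label{defw}
g^A_L=\prod_{\text{links }\tau}e^{-2\pi i\kappa_A(\beta_\tau)\tau/\rho}
\prod_{e\text{ inverted}}\ve_e[v_e],\qquad
w^A_L=\sum_\sigma(\sgn\sigma)\,\sigma g^A_L .
\end{equation}
Here $\sigma$ runs over the permutations of the variables which preserve the
colors. We write $w_L^{(\rho)}=w_L^{A_0}$, and define $w^{(\la)}_L$ by replacing
$\rho$ with $\la$. We also use (\ref{defw}) for words with another order of the
tensor factors, or of the chains within a block.

For a finite sum $F=\sum_kF_k\,e^{2\pi i\,k\cdot t/\rho}$ and
$\xi\in\R^{|\nu|}$, let $\deg_\xi F=\max\{k\cdot\xi:F_k\ne0\}$. This degree is
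additive on products. Let $\xi_\tau$ and $\pm\xi_p$ be the values of a link
$\tau$ and of the forms of a pair $p$ at $t=\xi$, $x=h=0$. Set
\[
B_s(\xi)=\frac12\sum_p|\xi_p|-s\cdot\xi .
\]
Since $s\cdot\xi=\sum_\tau s(\beta_\tau)\xi_\tau$, we have
\begin{equation}\label{defect}
B_s(\xi)-\deg_\xi g^A_L=\sum_\tau
\Bigl(\tfrac12|\xi_\tau|-\bigl(s(\beta_\tau)-\kappa_A(\beta_\tau)\bigr)\xi_\tau\Bigr).
\end{equation}
This is non-negative for $s\in\bar A$. It is positive for $s\in A$ and
$\xi\ne0$.

\medskip
We now define the integrals. Let $g$ be the function (\ref{defw}) of a word. Let
$g'$ be another such function, formed with $\la$ and $A_0$. Denote their
skew-symmetrizations by $w$ and $w'$. By (\ref{asym}), for bounded $\Re t$ and
away from the poles, the term $\Phi\,g\,\sigma g'$ is
$O(e^{2\pi H(\xi)/\rho\la})$, where $\xi=-\Im t$ and
\[
H(\xi)=\Re\mu\cdot\xi+\frac12\sum_p(\Re c_p-Q)|\xi_p|
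+\la\deg_\xi g+\rho\deg_\xi\sigma g' .
\]
The degree of $\sigma g'$ is taken with respect to the period $\la$. If
$\Re\mu=\la s+\rho s'$, then
\[
H=\frac12\sum_p\Re c_p\,|\xi_p|-\la(B_s-\deg_\xi g)
-\rho(B_{s'}-\deg_\xi\sigma g').
\]
By (\ref{defect}), the terms therefore decay exponentially when
\begin{equation}\label{conv}
\Re\mu\in\la\bar A+\rho A_0\quad\text{and the $\Re c_p$ are sufficiently small.}
\end{equation}
Let $U$ be the set of $(h,x,\mu)$ such that $H(\xi)<0$ for all $\xi\ne0$ and all
terms with $A=A_0$. It is a convex open tube, and it imposes no condition on
$u_1,\dots,u_n$. For given $h$, $\La_m$ and $s\in A_0$, it contains the
parameters with $\Re\mu=Qs$ once $\rho$ and $\la$ are large. Large periods are
also the setting of \cite{MT,MTT}.

By (\ref{shift}), the term $\Phi\,g\,\sigma g'$ is an exponential function times
$\prod_eS(v_e+d_e+d'_e)^{-1}$. Here $d_e=\la$ if $e$ is inverted in $g$,
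$d'_e=\rho$ if $e$ is inverted in $\sigma g'$, and these numbers are zero
otherwise. We integrate the term over $t^0+i\R^{|\nu|}$, with the measure
$\prod dt^a_j/(i\sqrt{\rho\la})$, where the real vector $t^0$ satisfies
\begin{equation}\label{chamber}
\Re v_e+d_e+d'_e>0\qquad\text{for all }e.
\end{equation}
These inequalities define a convex set of pairs ($t^0$, parameters), so the
integral does not depend on $t^0$. Let $\cC(g)$ denote a contour satisfying the
stronger inequalities $\Re v_e+d_e>0$. Define $\cC(g')$ in the same way.

Such contours exist for the following parameters, which we call
\emph{standard}. We take $h<0$, and the points real and increasing in the order
(\ref{order}). The gaps between consecutive points are large compared with
$|h|$, except for the prescribed gaps $(K_m+1)|h|$. Finally, $h$ and all the
points are small compared with $\rho$ and $\la$. They are taken so small that
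(\ref{conv}) holds on the compact sets of values of $\Re\mu$ used below. The
standard $(h,x)$ form a non-empty open set of real parameters.

Define $t_L\in\R^{|\nu|}$ by giving all the variables of the $j$-th chain in the
block of $x$ the value
\begin{equation}\label{tL}
y_j=x-(j-1)h .
\end{equation}
Add $\epsilon,2\epsilon,\dots,|\nu|\epsilon$ to the coordinates of $t_L$ in the
order of the word, with a small $\epsilon>0$. The table of arrows shows that
this gives a contour $\cC(g_L^A)$. In case (ii), the inequality for the arrows
into $x_m^2$ holds because the block has at most $K_m$ chains.

\begin{lem}\label{cont}
For $A=A_0$, the integral of each term continues meromorphically to $U$.
\end{lem}

\begin{proof}
Consider more generally a meromorphic function on $\C^l\times U$ with the
following property. For bounded $\Re t$, and locally in the parameters, it
becomes holomorphic and exponentially decreasing in $t$ after multiplication by
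finitely many real affine forms in $t$ and the parameters. We prove by induction
on $l$ that its integrals over the contours $t^0+i\R^l$ continue meromorphically
to $U$.

Off the real parts of the polar hyperplanes which involve $t$, the integral is
meromorphic in the parameters and locally independent of $t^0$. When $t^0$
crosses one of them at a generic point, the integral changes by the integral of a
residue. By Cauchy's estimates, the residue has the same property in $l-1$
variables. Hence the jump is meromorphic on $U$. The integral can therefore be
continued along every path in $U$, and $U$ is simply connected.
\end{proof}

We set
\begin{equation}\label{pairing}
I(w,w')=\sum_\sigma(\sgn\sigma)\int\Phi\,g\,\sigma g'
=\int_{\cC(g)}\Phi\,g\,w'=\int_{\cC(g')}\Phi\,w\,g' .
\end{equation}
Each of the last two expressions is valid whenever its contour exists. The last
one shows that linear relations among the functions $w$ pass to the integrals.

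\medskip
Next we describe the space spanned by the weight functions. We say that $(h,x)$
is \emph{generic} if $h/\rho,h/\la\notin\mathbf Q$ and
$x^a_m-x^b_{m'}\notin\Z h+\Z\rho+\Z\la$ for $m\ne m'$. For $s\in\R^{N-1}$, let
$\cF_\nu(s)$ be the space of skew-symmetric trigonometric polynomials $F$ with
the following properties.
\begin{itemize}
\item[(a)] The shift of one variable by $\rho$ multiplies $F$ by $(-1)^k$, where
$k$ is the number of pairs containing that variable. Moreover,
$\deg_\xi F\le B_s(\xi)$ for all $\xi$.
\item[(b)] $F$ vanishes when $v_e=0$ for the three arrows of a triangle
\[
t^a_j\to t^a_k\to t^{a\pm1}_l\to t^a_j\qquad\text{or}\qquad
t^{a-1}_j\to x^a_m\to t^a_k\to t^{a-1}_j .
\]
\item[(c)] For each $m$ of kind (ii), $F$ vanishes when $K_m+1$ variables of
color $1$ are equal to $\zeta_m,\zeta_m+h,\dots,\zeta_m+K_mh$, where
$\zeta_m=x_m^1-K_mh$.
\end{itemize}
We have $w^A_L\in\cF_\nu(s)$ for $s\in\bar A$, whatever the order of the chains
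within the blocks. Indeed, each pair contributes one antiperiodic factor to
$g^A_L$, so (a) follows from (\ref{defect}). No triangle lies in a single chain.
Hence in each term one of its arrows is inverted, which gives (b). In (c), all
the forms along a path $x^1_m\to t^1\to\dots\to t^1\to x^2_m$ through $K_m+1$
variables vanish. One of these arrows is inverted, since at most $K_m$ chains lie
between the two points.

For generic $(h,x)$, the function $w$ of any word is non-zero. To see this, put
\begin{equation}\label{nonzero}
t^a_j=\delta_a-jh\qquad\text{with generic }\delta_a .
\end{equation}
Every term with $\sigma\ne1$ has an inverted arrow $t^a_j\to t^a_{j+1}$ and
vanishes. The term with $\sigma=1$ does not vanish.

\begin{lem}\label{dim}
Let $(h,x)$ be generic. If $s$ lies in an alcove, then
$\dim\cF_\nu(s)\le P(\nu)$. If $s(\al)\in\Z$ for exactly one positive root $\al$,
then $\dim\cF_\nu(s)\le\sum_{k\ge0}P(\nu-k\al)$.
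\end{lem}

\begin{proof}
By the restriction of $F$ to $\al_{ab}$ we mean the substitution of
$y^c=y-(c-a)h$ for the last variable of color $c$, for $a\le c<b$. We declare it
to be zero if one of these colors is missing. We treat the roots in the order
$\al_{1N},\dots,\al_{12},\al_{2N},\dots,\al_{23},\dots$. At the root
$\beta=\al_{ab}$ we consider functions satisfying (a), (b), (c) and the condition
\begin{quote}
$(*)$ there are no variables of color less than $a$, and the restriction to
$\al_{a,b+1}$ is zero.
\end{quote}
At the first root this condition is empty.

The restriction of such an $F$ to $\beta$ vanishes on the following hyperplanes,
where $t^c$ is any remaining variable of color $c$:
\[
\begin{array}{lll}
t^c=y^c&(a\le c<b)&\text{by skew-symmetry},\\
t^c=y^{c+1}\ \text{ and }\ t^{c+1}=y^c&(a\le c<b-1)&\text{by (b)},\\
y^c=x^c_m&(a<c<b,\ c\le r_m)&\text{by (b)},\\
t^b=y^{b-1}-h&&\text{by }(*).
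\end{array}
\]
The corresponding sines are pairwise coprime. Let $\partial F(y)$ be the quotient
of the restriction by their product.

Put $n_a=\#\{m:r_m\ge a\}$. We have divided by one sine for each pair joining the
restricted chain to the outside, except for the $n_a$ pairs joining $y^a$ to the
points. Hence, with $\eta$ dual to $y$,
\[
\deg_{(\eta,\xi)}\partial F\le\frac{n_a}2|\eta|-s(\beta)\eta+B_s(\xi),
\]
where $B_s$ now refers to $\nu-\beta$. The exponents of $e^{2\pi iy/\rho}$ lie in
$\frac{n_a}2+\Z$. So at most $n'$ consecutive exponents occur, where $n'=n_a$ if
$s(\beta)\notin\Z$ and $n'=n_a+1$ otherwise.

As a function of the remaining variables, $\partial F(y)$ satisfies (a). It
satisfies (b), (c) and $(*)$ for generic $y$, and hence for all $y$. We can
therefore iterate $\partial$. The function $\partial^dF(y_1,\dots,y_d)$ is
symmetric in the $y_i$, because interchanging two restricted chains multiplies
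both $F$ and the divisor by $(-1)^{b-a}$.

Filter the space by the kernels of the powers of $\partial$. The map
$\partial^d$ is injective on $\ker\partial^{d+1}/\ker\partial^d$. Its values have
zero restriction to $\beta$, so its non-zero values satisfy $(*)$ for the next
root.

Choose $n'$ numbers $\zeta_m$, distinct modulo $\Z h+\Z\rho$. Label them by the
$m$ with $r_m\ge a$, and by one extra index if $n'=n_a+1$. Then $\partial^dF$ is
determined by its values at
\begin{equation}\label{strings}
\{y_1,\dots,y_d\}=\bigcup_m\{\zeta_m,\zeta_m+h,\dots,\zeta_m+(l_m-1)h\},\qquad
\sum_ml_m=d .
\end{equation}
Indeed, suppose that these values vanish. By induction on $d$, with $\zeta_m$
replaced by $\zeta_m+h$, the function vanishes identically at $y_1=\zeta_m$ for
each $m$. These are $n'$ zeros, so the function is zero.

For $a=1$ and $m$ of kind (ii), take $\zeta_m$ to be the beginning of the string
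in (c). The divisor does not vanish identically when $y=\zeta_m$ and other
variables of color $1$ are at $\zeta_m+h,\zeta_m+2h,\dots$. Thus
$\partial F(\zeta_m)$ satisfies (c) with $(\zeta_m,K_m)$ replaced by
$(\zeta_m+h,K_m-1)$, and it is zero if $K_m=0$. The value at (\ref{strings})
therefore vanishes if $l_m>K_m$. Otherwise it satisfies (c) for the string
shortened by $l_m$, and we use this string at the next root.

After the last root only constants remain. So the dimension is at most the number
of ways to choose the $l_m$ for all the roots, with total weight $\nu$ and
subject to the bounds $K_m$. This number is $P(\nu)$ if no extra index occurs. It
is $\sum_kP(\nu-k\al)$ if there is an extra index at $\al$.
\end{proof}

\begin{thm}\label{sol}
There are non-zero multiples $\bv_L$ of the PBW basis vectors of $W_\nu$,
independent of $u$ and $\mu$, such that for generic parameters in $U$ the function
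\[
\Psi=\sum_{L,L'\in\cZ_\nu}I(w^{(\rho)}_L,w^{(\la)}_{L'})\,
\bv_L^{(\rho)}\otimes\bv^{(\la)}_{L'}
\]
satisfies $(\ref{qkz})$ in the first factor. In the second factor it satisfies
$(\ref{qkz})$ with $\rho$ and $\la$ interchanged.
\end{thm}

\begin{proof}
We use the vector-valued weight function $\mathbb B(T)\in W_\nu$ of
\cite{TV1,TV5}. It is obtained by applying to $\bv_1\otimes\dots\otimes\bv_n$ an
element of the algebra which does not depend on the modules. Hence $R_{m,m+1}$
transforms it into the weight function for the order in which $m$ and $m+1$ are
exchanged \cite[Theorem 3.1.1]{TV1}.

Its coordinates are given by the trigonometric versions of Theorem 3.3 and
Corollary 3.6 of \cite{TV5}, stated in Section 6 there; see also \cite{OPS}. In
our terminology they read as follows. Take the word of $L$ and reverse the order
of the chains in each block. After each vector (\ref{pbw}) is rescaled by a
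non-zero constant independent of $T$ and $z$, the $L$-th coordinate is the
symmetrization of the product of these factors:
\begin{itemize}
\item $(q^{-1}T-qT')/(T-T')$, for $T$ to the left of $T'$ and of the same color;
\item $(qT-q^{-1}T')/(T-T')$, for $T$ of color $c+1$ and $T'$ of color $c$ in a
later chain;
\item $T/(T-T')$, for $T$ of color $c+1$ and $T'$ of color $c$ in the same chain;
\item $q^{\La^c_m}-q^{-\La^c_m}z_m/T$, for $T$ of color $c$ to the left of
$x^c_m$, and the same with $\La^{c+1}_m$ for $T$ to the right of $x^{c+1}_m$. For
$c>r_m$ this factor is present for every position of $T$.
\end{itemize}
Substitute $T^a_j=e^{-2\pi i(t^a_j+(a-1)h)/\rho}$. The first three factors become
\[
\frac{[t-t'+h]}{[t-t']},\qquad\frac{[t-t']}{[t-t'+h]},\qquad
-\frac{q^{-1}e^{-\pi i(t-t')/\rho}}{[t-t'+h]} .
\]
For $c\le r_m$, the last one becomes $-(z_m/T)^{1/2}$ times $[t-x^c_m]$ or
$[t-x^{c+1}_m-h]$. For a variable between $x^c_m$ and $x^{c+1}_m$ we write
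$1=(z_m/T)^{1/2}q^{-\La^c_m}e^{-\pi i(t-x^c_m)/\rho}$. Thus the coordinate is, up
to a constant, the function $w$ of the reversed word times a scalar function
$\Omega$. The function $\Omega$ depends neither on $L$ nor on the order of the
tensor factors.

The reversal changes $w$ only by a constant for each block. Indeed, the block of
$x^a_m$ taken alone gives a weight function for $gl_{N-a+1}$ and a single module
of kind (i) with $r=1$. In that case $P\le1$. By Lemma \ref{dim} and
(\ref{nonzero}), the two orders give proportional non-zero functions. The factors
of $g$ joining the block to the rest are symmetric in the variables of the block.
We conclude that $\mathbb B=\Omega\sum_Lw^{(\rho)}_L\bv_L$, where $\bv_L$ is a
tensor product of rescaled vectors (\ref{pbw}).

Fix $w'=w^{(\la)}_{L'}$. For each order of the tensor factors, form the vector
$\sum_LI(w_L,w')\bv_L$ with this same $w'$. By (\ref{pairing}) and Lemma
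\ref{cont}, exchanging two adjacent factors acts on these vectors by the
$R$-matrix.

Now let the factor $m$ be the last one. Move its points and chains, of total
type $\beta$, to the beginning of the word, and call the new function $\bar g$.
At the same time decrease $u_m$ and the moved variables by $\la$. Consider a pair
$\{e,\bar e\}$ joining the moved part to the rest, with $e$ leaving the moved
part. Then $v_e$ increases by $\la$, and $e$ ceases to be inverted. The form
$v_{\bar e}$ decreases by $\la$, and $\bar e$ becomes inverted. Hence $\cC(g)$ is
carried to $\cC(\bar g)$.

By (\ref{shift}), the factors of this pair in $\Phi g$ and in the shifted
$\Phi\bar g$ differ by $\ve_e\ve_{\bar e}$. The pair also gives a sign $-1$ in the
shift of $w'$. If it joins two variables of the same color, it gives a further
$-1$ in the renumbering of the variables. The product of these signs is $1$ for
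every pair. Only $\ex(\mu\cdot t)$ contributes, and we obtain
\begin{equation}\label{cyc}
I(\bar w,w')\big|_{u_m\to u_m-\la}=e^{-2\pi i\mu(\beta)/\rho}\,I(w,w').
\end{equation}
To get (\ref{qkz}), move the factor $m$ to the end by $R$-matrices, apply
(\ref{cyc}), and move it back to its place. The second equation follows from the
symmetry of (\ref{pairing}).
\end{proof}

\section{Asymptotics of the determinant in $\mu$}

In this section and the next, $(h,x)$ is standard and generic. We set
\[
D_A(\mu)=\det\bigl[I(w^A_L,w^{(\la)}_{L'})\bigr]_{L,L'\in\cZ_\nu},\qquad
D=D_{A_0}.
\]
For $L\in\cZ_\nu$, define
\begin{align}
C^A_L={}&\ex\Bigl(\sum_{\text{chains}}
\bigl\{\mu(\beta)y-(\la\kappa_A(\beta)+\tfrac\rho2)(y-x)\bigr\}\Bigr)\notag\\
&\times S(-h)^{-|\nu|}\prod_{m,a,b}\prod_{k=1}^{l_{m,ab}}S(-kh)\cdot
\left.\frac{\prod'_{e\text{ inverted}}S(-v_e)}
{\prod'_{e\text{ not inverted}}S(v_e)}\right|_{t=t_L}.\label{CL}
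\end{align}
In the sum, $\beta$ is the type of the chain, $x$ is the point of its block, and
$y$ is its value (\ref{tL}). The primed products are over the arrows joining
different blocks. All the arguments of $S$ in (\ref{CL}) are small and positive,
so $C^A_L$ is finite and non-zero.

\begin{prop}\label{asy}
Let $\mu=\mu^0-i\theta(1,\dots,1)$, where $\mu^0$ satisfies $(\ref{conv})$. Then
\[
D_A(\mu)\Big/\prod_{L\in\cZ_\nu}C^A_L\longrightarrow1\qquad(\theta\to+\infty).
\]
In particular, the functions $w^A_L$ are linearly independent.
\end{prop}

\begin{proof}
Write $\Sigma(t)$ for the sum of the coordinates of $t$, and put
$\theta'=2\pi\theta/\rho\la$. The integral of a term over $\Re t=t^0$ is
$O(e^{\theta'\Sigma(t^0)})$. The modulus of $C_L^A$ is a constant times
$e^{\theta'\Sigma(t_L)}$.

Consider the term indexed by $L,L',\sigma$. The inequalities (\ref{chamber}) have
one solution arbitrarily near $t_L$, and another arbitrarily near the permuted
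vector $\sigma t_{L'}$. Each inequality bounds one coordinate or a difference of
two coordinates. Hence the coordinatewise minimum of two solutions is again a
solution. Using it as $t^0$, we bound the integral by a constant times
\[
\exp\theta'\Bigl(\frac{\Sigma(t_L)+\Sigma(t_{L'})}2
-\frac{\|t_L-\sigma t_{L'}\|_1}2+O(\epsilon)\Bigr).
\]
The coordinates of $t_L$ of a given color are distinct, and different blocks
occupy disjoint intervals. Thus $t_L=\sigma t_{L'}$ only if $L=L'$ and $\sigma=1$.
In the expansion of $D_A$, every product containing some other term is therefore
$o(\prod_LC^A_L)$.

It remains to treat $L=L'$, $\sigma=1$. By (\ref{shift}), the integrand is an
exponential function times
\[
\prod_{e\text{ inverted}}S(-v_e)\Big/\prod_{e\text{ not inverted}}S(v_e).
\]
Start from the contour described after (\ref{tL}). Take the variables in the
order of the word. Move the line of each one to the distance $|h|/2$ on the left
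of its value in $t_L$, and keep the residue. Each integral over a moved line is
$O(e^{\theta'(\Sigma(t_L)-|h|/2+O(\epsilon))})$, and can be discarded. We claim
that exactly one simple pole is crossed at each step, at the value prescribed by
$t_L$.

Suppose that the preceding variables have been fixed. Let $t$ be the variable of
color $c$ in the $j$-th chain of the block of $x=x^a_m$. The arrows joining $t$ to
later variables or to other blocks give no pole in the strip. Let $i<j$, let the
$i$-th chain have type $\al_{ab}$, and put $d=t-y_i$. Since longer chains come
first, we have $b>c$. The variables of colors $c$, $c-1$ and $c+1$ in that chain,
when present, contribute
\[
\frac{S(d-h)}{S(d+h)},\qquad\frac{S(d+h)}{S(d)},\qquad\frac{S(d)}{S(d-h)},
\]
respectively. The product is
\begin{equation}\label{two}
\Bigl(\frac{S(d)}{S(d+h)}\Bigr)^{\delta_{c,a}}
\Bigl(\frac{S(d-h)}{S(d)}\Bigr)^{\delta_{c,b-1}} .
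\end{equation}

If $c=a$, the first factors of (\ref{two}) for $i<j$ telescope with $1/S(t-x)$ to
$1/S(t-y_j)$. If $c>a$, the preceding variable of the same chain contributes
$1/\bigl(S(t-y_j)S(y_j-t-h)\bigr)$. The second factor of (\ref{two}) is regular in
the strip. This proves the claim.

With our measure, the residue of $1/S(t-y_j)$ contributes $1$. Each variable with
$c>a$ leaves a factor $1/S(-h)$. The second factor of (\ref{two}) occurs only for
two chains of the same type. For the $k$-th chain of a given type in the block,
these factors multiply to $S(-kh)/S(-h)$. The exponential function and the arrows
between different blocks are evaluated at $t_L$. The result is (\ref{CL}).
\end{proof}

\section{Difference equations in $\mu$}

For a positive root $\al$ and $k\ge1$, set
\[
\gamma_{\al,k}=\frac h2\,(\nu-k\al-\La,\al).
\]
For an alcove $A$ and $s\in A$, set
\[
G_A(\mu)=\prod_{\al>0}\prod_{k\ge1}\left(
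\frac{S(\mu(\al)-\la\lfloor s(\al)\rfloor+\gamma_{\al,k})}
{S(\mu(\al)-\la\lfloor s(\al)\rfloor-\gamma_{\al,k})}\right)^{P(\nu-k\al)},
\qquad G=G_{A_0}.
\]
In this section, a constant means a non-zero quantity independent of $\mu$.

\begin{prop}\label{wall}
Let $A^+$ and $A^-$ be adjacent alcoves, lying above and below the wall
$s(\al)=j$. Let $s$ be an interior point of their common face, and let
$s'\in A_0$. For $\Re\mu$ near $\la s+\rho s'$, the functions $D_{A^+}/G_{A^+}$ and
$D_{A^-}/G_{A^-}$ differ by a constant factor.
\end{prop}

\begin{proof}
Let $\al=\al_{ab}$, and write $w^\pm_M$ for $w^{A^\pm}_M$. We allow words with
additional \emph{free} chains of type $\al$, placed before or after all the
points. A free chain has only the links $t^c-t^{c-1}$ with $c>a$. For these links
$\kappa_{A^+}=\kappa_{A^-}$. In place of the first link, the chain contributes the
factor $e^{-2\pi ijt^a/\rho}$ to (\ref{defw}).

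Since $s(\al)=j$, formula (\ref{defect}) remains true at $s$. So do the arguments
for (a), (b) and (c). The functions of the new words therefore belong to
$\cF_\nu(s)$, and their integrals converge. A contour $\cC(g)$ is obtained by
placing the free chains like additional blocks.

Adding a free chain at the left end or at the right end defines linear operators
$\sL$ and $\sR$ on skew-symmetric functions. Each of them multiplies by a factor
symmetric in the old variables and then skew-symmetrizes. Apply the proof of
(\ref{cyc}) to one free chain, with the points unchanged. For the function $w$ of
any word, it gives
\begin{equation}\label{null}
I\bigl((\sR-z\sL)w,\,w^{(\la)}_{L'}\bigr)=0,\qquad
z=e^{2\pi i(\mu(\al)-j\la)/\rho}.
\end{equation}

We show that, for either sign, the functions
\begin{equation}\label{basis}
\sL^kw^\pm_M\qquad(k\ge0,\ M\in\cZ_{\nu-k\al})
\end{equation}
form a basis of $\cF_\nu(s)$. Let $J$ consist of the first $k$ variables of each
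of the colors $a,\dots,b-1$. Let $\xi$ be $\pm1$ on $J$ and $0$ elsewhere. For
$F\in\cF_\nu(s)$, denote by $\lead_kF$ the sum of the monomials of $F$ of degree
$B_s(\xi)$.

A term of the function of a word contributes to $\lead_k$ only if all the summands
in (\ref{defect}) vanish. This requires $\xi_\tau=0$ when $\beta_\tau\ne\al$, and
$\pm\xi_\tau\le0$ when $\beta_\tau=\al$. Along a chain in a block, $\pm\xi$ starts
from the value $0$ at the point and cannot increase. So it vanishes there. Along
a free chain, $\xi$ is constant. Thus $J$ must be a union of free chains.

It follows that $\lead_k$ annihilates the words with fewer than $k$ free chains,
and that
\[
\lead_k(\sL^kw^\pm_M)=(\text{a monomial independent of }M)\cdot
f_k(t_J)\,w^\pm_M(t_{J^c}).
\]
Here $f_k$ is the function of the word made of $k$ free chains alone. It is
non-zero by (\ref{nonzero}). By Proposition \ref{asy}, the $w^\pm_M$ are
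independent. Hence the functions (\ref{basis}) are independent, and they form a
basis by Lemma \ref{dim}.

Next we compare $\sR\sL^{k-1}w^\pm_M$ with $\sL^kw^\pm_M$. Let $p=\{e,\bar e\}$ join
the $k$-th free chain to a variable of $J^c$ or to the points, with $e$ entering
the chain. Moving this chain to the right end multiplies the factor of $p$ by
\[
\frac{\ve_{\bar e}[v_{\bar e}]}{\ve_e[v_e]}
=-\ve_e\ve_{\bar e}\,\frac{[v_e-c_p]}{[v_e]} .
\]
The sign is $-1$ exactly for two variables of the same color, and it is then
cancelled by the renumbering. The leading monomials of the two sines have the
ratio $e^{\mp\pi ic_p/\rho}$. The sum of $c_p$ over these pairs is
$h(\nu-k\al,\al)-h(\La,\al)=2\gamma_{\al,k}$. Therefore
\[
\sR\sL^{k-1}w^\pm_M-e^{\mp2\pi i\gamma_{\al,k}/\rho}\,\sL^kw^\pm_M
\]
is annihilated by $\lead_{k'}$ for all $k'\ge k$. So it is a combination of the
elements (\ref{basis}) with fewer than $k$ free chains.

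Fix a basis of $\cF_\nu(s)$, and a basis $\{F_i\}$ of $\cF_{\nu-\al}(s)$. Let
$\delta_\pm(z)$ be the determinant of the family
\[
\{w^\pm_L\}_{L\in\cZ_\nu}\cup\{(\sR-z\sL)F_i\}_i .
\]
Changing the two bases to (\ref{basis}) multiplies it by a constant and makes the
matrix triangular. Thus
\[
\delta_\pm(z)=\text{const}\cdot\prod_{k\ge1}
\bigl(e^{\mp2\pi i\gamma_{\al,k}/\rho}-z\bigr)^{P(\nu-k\al)} .
\]
For generic $z$, the $w^+_L$ and the $w^-_L$ are two bases of the quotient of
$\cF_\nu(s)$ by the image of $\sR-z\sL$. The transition determinant is
$\delta_+/\delta_-$. By (\ref{null}), the integrals are linear forms on this
quotient. Hence
\[
\frac{D_{A^+}}{D_{A^-}}=\frac{\delta_+}{\delta_-}=\text{const}\cdot\prod_{k\ge1}
\left(\frac{[\mu(\al)-j\la+\gamma_{\al,k}]}
{[\mu(\al)-j\la-\gamma_{\al,k}]}\right)^{P(\nu-k\al)} .
\]
By (\ref{shift}), the last product equals $G_{A^+}/G_{A^-}$.
\end{proof}

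Let $\omega_a$ be the $a$-th unit vector of $\R^{N-1}$, so that
$\omega_a(\al)\in\{0,1\}$ for every positive root $\al$. Take a generic $s\in A_0$
near $0$, and put $\mu^0=Qs$. Then
\begin{equation}\label{segment}
\mu^0+y\,\omega_a\in QA_0\qquad\text{for }0\le y\le\max(\rho,\la).
\end{equation}

\begin{prop}\label{diff}
For $\Re\mu$ near $\mu^0$, each of the shifts $\mu\to\mu+\la\omega_a$ and
$\mu\to\mu+\rho\,\omega_a$ multiplies $D/G$ by a constant.
\end{prop}

\begin{proof}
Both $D$ and $G$ are symmetric in $\rho$ and $\la$, so we consider only the first
shift. The segment $s+y\omega_a$, $0\le y\le1$, goes from $A_0$ to $A_0+\omega_a$ and
crosses one wall at a time. While it lies in $\bar A$, both $D_A$ and $D$ are
holomorphic for $\Re\mu$ near
\[
\mu^0+y\la\omega_a=\la(s+y\omega_a)+\rho s ,
\]
by (\ref{conv}) and (\ref{segment}). Apply Proposition \ref{wall} at each wall, and
continue analytically between the walls. We find that $D_A/G_A$ is a constant
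multiple of $D/G$ for each of these alcoves, and in particular for
$A=A_0+\omega_a$.

By (\ref{defw}), the function $w^{A_0+\omega_a}_L$ is a constant multiple of
$w^{A_0}_L\prod_je^{-2\pi it^a_j/\rho}$. So $D_{A_0+\omega_a}(\mu+\la\omega_a)$ is a
constant multiple of $D(\mu)$. Finally,
$G_{A_0+\omega_a}(\mu+\la\omega_a)=G(\mu)$.
\end{proof}

\section{Formula for the determinant}

Let $C_L$ be the product (\ref{CL}) for $A=A_0$, in which case
$\la\kappa_A+\rho/2=Q/2$. We regard it as a meromorphic function of $(h,x,\mu)$.

\begin{thm}\label{main}
Let each of $V_1,\dots,V_n$ be of kind {\rm(i)} or {\rm(ii)}. For every $\nu$, the
following identity of meromorphic functions holds on $U$:
\begin{align*}
&\det\bigl[I(w^{(\rho)}_L,w^{(\la)}_{L'})\bigr]_{L,L'\in\cZ_\nu}\\
&\qquad=\prod_{L\in\cZ_\nu}C_L\ \prod_{\al>0}\prod_{k\ge1}\left(
\ex\bigl(\gamma_{\al,k}(\mu(\al)-\tfrac Q2)\bigr)\,
\frac{S(\mu(\al)+\gamma_{\al,k})}{S(\mu(\al)-\gamma_{\al,k})}\right)^{P(\nu-k\al)}.
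\end{align*}
In particular, $\Psi$ is a fundamental matrix solution of both $q$KZ equations for
generic parameters in $U$.
\end{thm}

\begin{proof}
Denote the right hand side by $E$. First let $(h,x)$ be standard and generic, and
let $\rho/\la$ be irrational. The $\gamma_{\al,k}$ are small, so $D/E$ is
holomorphic for $\Re\mu$ near the segments (\ref{segment}).

By (\ref{asym}), the expression in the large parentheses tends to $1$ as
$\Im\mu(\al)\to-\infty$. Hence $D/E\to1$ in the limit of Proposition \ref{asy}. The
quotient $E/G$ is the exponential of an affine function of $\mu$. By Proposition
\ref{diff}, the shifts by $\la\omega_a$ and $\rho\,\omega_a$ multiply $D/E$ by
constants. The limit shows that these constants are $1$.

As a function of $\mu_a$, the quotient $D/E$ is thus holomorphic in a strip of
width greater than $\max(\rho,\la)$, and has the periods $\rho$ and $\la$. It extends
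to an entire function with two incommensurable real periods, and so it is
constant. This holds for every $a$. Using the limit again, we get $D=E$.

At standard parameters the contours meet no poles, and both sides are continuous in
$h,x,\rho,\la$. This removes the assumptions of genericity and irrationality. The
identity now holds on an open set of real parameters, and Lemma \ref{cont} extends
it to $U$.
\end{proof}

For Verma modules, the product over $L$ can be carried out.

\begin{thm}\label{verma}
Let $V_1,\dots,V_n$ be Verma modules. Then, with $\al=\al_{ab}$,
\begin{align*}
\det\bigl[I(w^{(\rho)}_L,w^{(\la)}_{L'})\bigr]
=\ex(\Theta)\prod_{1\le a<b\le N}\prod_{k\ge1}\Biggl\{
&\frac{S(-kh)^n}{S(-h)^{n(b-a)}}\,
\frac{S(\mu(\al)+\gamma_{\al,k})}{S(\mu(\al)-\gamma_{\al,k})}\\
&\times\frac{\prod_{m<m'}S(x^a_{m'}-x^b_m-kh)}
{\prod_{m\le m'}S(x^b_{m'}-x^a_m+kh)}\Biggr\}^{P(\nu-k\al)},
\end{align*}
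where $x^a_m$ is given by $(\ref{param})$ and
\begin{align*}
\Theta=\sum_{a<b}\sum_{k\ge1}\Bigl\{&P(\nu-k\al)
\Bigl(\mu(\al)\sum_{m=1}^nx^a_m+\gamma_{\al,k}\bigl(\mu(\al)-\tfrac Q2\bigr)\Bigr)\\
&-nh\bigl(\mu(\al)-\tfrac Q2\bigr)\sum_{c=b}^N\sum_{k'\ge1}
P(\nu-k\al-k'\al_{ac})\Bigr\}.
\end{align*}
\end{thm}

\begin{proof}
The number of $L\in\cZ_\nu$ with $l_{m,ab}\ge k$ is $P(\nu-k\al_{ab})$. The sum of
$y-x$ over the chains of type $\al_{ab}$ in the block of $x^a_m$ is
\[
-h\Bigl(\binom{l_{m,ab}}2+l_{m,ab}\sum_{c>b}l_{m,ac}\Bigr).
\]
These two facts give $\ex(\Theta)$ and the first fraction. It remains to multiply
the primed products of (\ref{CL}) over $L$.

Consider two blocks, with the point $x=x^a_m$ to the left of $x'=x^{a'}_{m'}$. Their
contribution to $C_L$ has the form $\prod_kS(x'-x+kh)^{-\Xi_k}$. We encode it by the
Laurent polynomial $\Xi=\sum_k\Xi_kT^k$. Let $\eta_c$ and $\eta'_c$ be the numbers of
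variables of color $c$ in the two blocks, equal to zero for $c=0,N$. Put
\[
X_c=T^{\eta_c},\quad Y_c=T^{-\eta'_c},\quad
\hat X_c=\frac{X_c-1}{T-1},\quad\hat Y_c=\frac{1-Y_c}{1-T^{-1}} .
\]
The table of arrows gives
\begin{align*}
\Xi={}&\sum_c\bigl\{(T-T^{-1})\hat X_c\hat Y_c+(1-T)\hat X_c\hat Y_{c+1}
+(T^{-1}-1)\hat X_{c+1}\hat Y_c\bigr\}\\
&+\hat Y_a-\hat X_{a'}+T\hat X_{a'-1}-T^{-1}\hat Y_{a-1}.
\end{align*}
With $\Delta_c=TX_c(Y_{c+1}-Y_c)+Y_c(X_{c+1}-X_c)$, this becomes
\[
(T-1)\Xi=\sum_{c=0}^{N-1}\Delta_c+Y_{a-1}-TY_a+TX_{a'-1}-X_{a'} .
\]
Suppose that $a\le a'$. Since $X_c=1$ for $c<a$ and $Y_c=1$ for $c<a'$, we obtain
\begin{equation}\label{Xi}
(T-1)\Xi=\sum_{c=a'}^{N-1}\Delta_c+(1-\delta_{aa'})\,T\,(X_{a'-1}Y_{a'}-1).
\end{equation}

Introduce formal exponentials $\mathsf z^\nu$. For a function $f$ of $L$, set
\[
\langle f\rangle=\sum_\nu\sum_{L\in\cZ_\nu}f(L)\,\mathsf z^\nu\Big/
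\sum_\nu P(\nu)\,\mathsf z^\nu .
\]
The $l_{m,ab}$ range independently over $\Z_{\ge0}$. Therefore the average of a
product $X_cY_{c'}$ factorizes. For $c\ge a$ and $c\ge a'$, respectively, we have
\[
\frac{\langle X_c\rangle}{\langle X_{c+1}\rangle}
=\frac{1-\mathsf z^{\al_{a,c+1}}}{1-T\mathsf z^{\al_{a,c+1}}},\qquad
\frac{\langle Y_c\rangle}{\langle Y_{c+1}\rangle}
=\frac{1-\mathsf z^{\al_{a',c+1}}}{1-T^{-1}\mathsf z^{\al_{a',c+1}}} .
\]
Put $\chi=\mathsf z^{\epsilon_a-\epsilon_{a'}}$ and
$\vartheta=T(1-\chi)/(1-T\chi)$. Substitution gives
\[
\langle\Delta_c\rangle=\vartheta\,\langle X_{c+1}Y_{c+1}-X_cY_c\rangle
\qquad(c\ge a').
\]
For $a<a'$ we also have $T\langle X_{a'-1}\rangle=\vartheta\langle X_{a'}\rangle$.
Thus the average of (\ref{Xi}) telescopes. It is $0$ if $a=a'$, and $\vartheta-T$ if
$a<a'$. In the latter case $\langle\Xi\rangle=\sum_{k\ge1}T^k\chi^k$, that is,
\[
\sum_{L\in\cZ_\nu}\Xi=\sum_{k\ge1}P(\nu-k\al_{aa'})\,T^k .
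\]
This gives the denominator of the last fraction in the theorem. Exchanging the two
blocks replaces $\Xi(T)$ by $-\Xi(T^{-1})$. Hence the case $a>a'$, which requires
$m<m'$, gives the numerator.
\end{proof}

The factors with $m=m'$ in Theorem \ref{verma} have the arguments
$h\{k-(\La_m,\al_{ab})-(b-a)\}$. Up to the factor $h$, these are the linear forms of
the Shapovalov determinant.

To compare with \cite{MT}, take $N=2$, $h=\pi$, $u_m=-i\beta_m$ and the highest
weights $(\La_m,-\La_m)$, and replace $\mu$ by $\rho\la\mu/2\pi$. Then
$P(l\al_1)=\binom{n+l-1}{n-1}$. Our weight functions and measure differ from those
of \cite{MT} by elementary constants, and Theorem \ref{verma} becomes
\cite[Theorem 6.1]{MT}.

To compare with \cite{MTT}, take all the factors of kind (ii) with $K_m=1$, and
$h=2\pi/N$. Put $d=u_{m'}-u_m$ for $m<m'$. The arrows between these two factors
contribute $S(d)/S(d-h)$, $1$ or $S(d+h)/S(d)$ to $C_L$, according as the chain of
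$m$ is longer than, as long as, or shorter than that of $m'$. Theorem \ref{main}
then gives the double sine factors of \cite[Theorem 3.1]{MTT}. We have not treated
finite-dimensional factors other than the symmetric powers.

\section*{Appendix\quad Double sine function}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts can be found in \cite{JM} and in the Appendix of \cite{MT}. The
function $S(v)$ is meromorphic and symmetric in $\rho$ and $\la$. It has zeros at
$-\rho\Z_{\ge0}-\la\Z_{\ge0}$ and poles at $Q+\rho\Z_{\ge0}+\la\Z_{\ge0}$. Near the
origin, $S(v)=2\pi v/\sqrt{\rho\la}+O(v^2)$. With $[v]_\rho=2i\sin(\pi v/\rho)$, we
have
\begin{equation}\label{shift}
\frac{[v]_\rho}{S(v)}=\frac i{S(v+\la)},\qquad
\frac{[v]_\la}{S(v)}=\frac i{S(v+\rho)},\qquad
\frac{[v]_\rho[v]_\la}{S(v)}=S(-v).
\end{equation}
Uniformly for bounded $\Re v$,
\begin{equation}\label{asym}
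\log S(v)=\pm\pi i\Bigl(\frac{v(v-Q)}{2\rho\la}+c\Bigr)+o(1)
\qquad(\Im v\to\pm\infty),
\end{equation}
where $c$ is a real number depending only on $\rho$ and $\la$.

\begin{thebibliography}{FHHSY}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov, Quasimap counts and Bethe
eigenfunctions, Mosc. Math. J. 17 (2017).

\bibitem[EV]{EV} P. Etingof and A. Varchenko, Dynamical Weyl groups and
applications, Adv. Math. 167 (2002).

\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and
S. Yanagida, A commutative algebra on degenerate $\mathbf{CP}^1$ and Macdonald
polynomials, J. Math. Phys. 50 (2009), 095215.

\bibitem[FO]{FO} B. Feigin and A. Odesskii, Quantized moduli spaces of the bundles
on the elliptic curve and their applications, in: Integrable Structures of Exactly
Solvable Two-Dimensional Models of Quantum Field Theory, Kluwer, 2001.

\bibitem[JM]{JM} M. Jimbo and T. Miwa, Quantum KZ equation with $|q|=1$ and
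correlation functions of the XXZ model in the gapless regime, J. Phys. A 29 (1996).

\bibitem[MV]{MV} Y. Markov and A. Varchenko, Hypergeometric solutions of
trigonometric KZ equations satisfy dynamical difference equations,
arXiv:math/0103226.

\bibitem[MT]{MT} T. Miwa and Y. Takeyama, Determinant formula for the solutions of
the quantum Knizhnik-Zamolodchikov equation with $|q|=1$, arXiv:math/9812096.

\bibitem[MTT]{MTT} T. Miwa, Y. Takeyama and V. Tarasov, Determinant formula for
solutions of the $U_q(sl_n)$ $q$KZ equation at $|q|=1$, arXiv:math/9905137.

\bibitem[Ne]{Ne} A. Negu\c t, Quantum toroidal and shuffle algebras, Adv. Math. 372
(2020).

\bibitem[OS]{OS} A. Okounkov and A. Smirnov, Quantum difference equation for
Nakajima varieties, Invent. Math. 229 (2022).

\bibitem[OPS]{OPS} A. Oskin, S. Pakuliak and A. Silantyev, On the universal weight
function for the quantum affine algebra $U_q(\widehat{gl}_N)$, arXiv:0711.2821.

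\bibitem[TV1]{TV1} V. Tarasov and A. Varchenko, Jackson integral representations
for solutions to the quantized Knizhnik-Zamolodchikov equation,
arXiv:hep-th/9311040.

\bibitem[TV2]{TV2} V. Tarasov and A. Varchenko, Geometry of $q$-hypergeometric
functions as a bridge between Yangians and quantum affine algebras, Invent. Math.
128 (1997).

\bibitem[TV3]{TV3} V. Tarasov and A. Varchenko, Geometry of $q$-hypergeometric
functions, quantum affine algebras and elliptic quantum groups, Ast\'erisque 246
(1997).

\bibitem[TV4]{TV4} V. Tarasov and A. Varchenko, Difference equations compatible with
trigonometric KZ differential equations, arXiv:math/0002132.

\bibitem[TV5]{TV5} V. Tarasov and A. Varchenko, Combinatorial formulae for nested
Bethe vectors, SIGMA 9 (2013), 048; arXiv:math/0702277.

\bibitem[Zh]{Zh} T. Zhu, Quantum dynamical Weyl groups from quantum loop groups of
arbitrary shuffle type, arXiv:2606.14262.

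\end{thebibliography}

\end{document}
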